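\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Lebesgue Decomposition for Cylindrical Martingale Problems]{The Lebesgue Decomposition for Cylindrical Martingale Problems with L\'evy Generators}
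\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cylindrical martingale problem, Cameron-Martin-Girsanov formula, absolute continuity, singularity, explosion, Ornstein-Uhlenbeck process}

\begin{abstract}
We compute the Lebesgue decomposition for the solutions of two well-posed L\'evy-type martingale problems on a separable Banach space, at all stopping times, including those at and after explosion. No relation between the drifts, covariances, jump kernels or initial laws is assumed. The linear parts may be any two semigroup generators, even if the problems have no test functional in common. For coefficients related by a locally bounded Girsanov transformation, we show that the Cameron-Martin-Girsanov formula needs no uniqueness hypothesis and defines a bijection between the solution sets. As an application, we characterize local absolute continuity for Ornstein-Uhlenbeck processes with a common L\'evy noise by deterministic conditions.
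\end{abstract}

\maketitle

\section{Introduction}
We compare the solutions of two generalized martingale problems (GMPs) with L\'evy-type generators on a separable Banach space. A GMP is specified by a closed operator $A$, a drift $b$, a covariance $a$ and a jump kernel $K$. It describes the law of a semilinear stochastic partial differential equation with L\'evy noise, run until explosion.

Our starting point is the Cameron-Martin-Girsanov (CMG) theorem of Criens \cite[Theorem 3.5]{C}. It concerns two GMPs on a reflexive space which share $A$ and $a$, have equivalent jump kernels, and differ by a Girsanov transformation whose energy is bounded on bounded sets. If the second problem is well-posed, the theorem gives the density of its solution strictly before explosion. It is left open in \cite{C} when two explosive solutions are locally equivalent. We remove the relation between the coefficients, as well as reflexivity, and answer this question. The results are stated in Section \ref{sec:main}.

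In Sections \ref{sec:cand} and \ref{sec:leb} we build an increasing process $H$ and a process $Z$ from two sets of coefficients. If both problems are well-posed, then $Z$ is the density of the absolutely continuous part of one solution with respect to the other, on the whole time interval $[0,\infty]$. Without any uniqueness, $\{Z>0\}$ is still the largest set on which a given solution of the first problem is dominated by some solution of the second, provided the second can be started from every point. We only need a compatibility condition on the linear parts $A$ and $A'$. It holds if $A=A'$, and also if one of them generates a $C_0$-semigroup.

In Section \ref{sec:CMG} we return to the coefficients of \cite{C} and remove the well-posedness assumption from the CMG theorem. In Section \ref{sec:OU} we give a deterministic criterion for L\'evy-driven Ornstein-Uhlenbeck processes. Section \ref{sec:ex} shows that none of the three hypotheses of our density formula (compatibility, solvability and uniqueness) can be omitted.

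We now describe earlier work. For conservative semimartingales in finite dimensions, criteria in terms of a Hellinger-type process such as $H$ are classical under local uniqueness, see Jacod and M\'emin \cite{JM} and Jacod and Shiryaev \cite[Chapters III and IV]{JS}. Explosion is treated by Cheridito, Filipovi\'c and Yor \cite{CFY}, Ruf \cite{R} and Criens and Glau \cite{CG}, for finite-dimensional characteristics related by a Girsanov transformation. The last two papers construct the transformed law by an extension argument in the spirit of F\"ollmer \cite{F}. The correction \cite{Ccor} to \cite{C} uses such an argument to transfer existence between GMPs. Deterministic criteria are known for one-dimensional diffusions \cite{ChU,CU} and for classes of multidimensional ones \cite{BX,CG}.

In infinite dimensions, changes of drift for continuous equations were studied by Mikulevi\v{c}ius and Rozovskii \cite{MR94}, whose stochastic integral \cite{MR98} we use. Gaussian Ornstein-Uhlenbeck processes with different generators were compared by Peszat \cite{P} and by Brze\'zniak and van Neerven \cite{BvN}. For L\'evy noise on a Hilbert space, Kania \cite{K} gave sufficient conditions. He asked about jumps of infinite activity, degenerate covariances, Banach spaces and non-analytic semigroups \cite[Problems P2--P5]{K}. Theorem \ref{thm:OU} gives a necessary and sufficient condition in all these cases.

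The proofs are in Section \ref{sec:pf}. For necessity we work under the minimum of the two laws, where both semimartingale structures are available. The main difficulty is that $D(A^*)\cap D(A'^*)$ can be trivial even for equivalent laws, so that there is no coordinate in which the characteristics can be compared. We identify the two martingale parts by an energy inequality for resolvent approximations. This step is related to the weak Dirichlet property of mild solutions, see Fabbri and Russo \cite{FR}. For sufficiency we change the measure locally, as in \cite{JM,C}. We then add the missing jumps by the method of \cite{INW}, and continue the path as in \cite{SV}, using a measurable selection of solutions.

\section{Generalized Martingale Problems}\label{sec:GMP}
Let $\B$ be a real separable Banach space. We write $x,z$ for points of $\B$ and $y$ for elements of $\B^*$. A subset of $\B^*$ is \emph{separating} if it separates the points of $\B$.

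Fix a point $\Delta\notin\B$ and put $\|\Delta\|\triangleq\infty$. The space $\Omega$ consists of the paths $\omega\colon[0,\infty)\to\B\cup\{\Delta\}$ which have a lifetime $\zeta\in(0,\infty]$ in the following sense: $\omega$ is $\B$-valued and c\`adl\`ag on $[0,\zeta)$, it equals $\Delta$ on $[\zeta,\infty)$, and it is unbounded on $[0,\zeta)$ if $\zeta<\infty$. No left limit at $\zeta$ is required; compare \cite{Ccor}. Let $X$ be the coordinate process, $(\cF_t)$ its natural filtration and $\cF_{\infty+}\triangleq\cF\triangleq\sigma(X_t,t\ge0)$. The times
\[
\tau_n\triangleq n\wedge\inf\big\{t\ge 0\colon \textstyle\sup_{s\le t}\|X_s\|\ge n\big\}
\]
satisfy $\tau_n<\zeta$ and $\tau_n\nearrow\zeta$. Stopping times refer to $(\cF_{t+})$, and stochastic calculus refers to its usual augmentation. A local martingale on $[0,\zeta)$ is a process which becomes a local martingale when stopped at any $\tau_n$. Other notation follows \cite{JS}.

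The coefficients are those of \cite{C}:
\begin{enumerate}
\item[(i)] $A$ is a closed, densely defined linear operator on $\B$.
\item[(ii)] $b\colon\B\to\B$ is Borel and bounded on bounded sets.
\item[(iii)] Each $a(x)\colon\B^*\to\B$ is linear, bounded, symmetric and positive. The maps $x\mapsto a(x)y$ are Borel, and $\|a\|$ is bounded on bounded sets.
\item[(iv)] $K$ is a Borel kernel on $\B$ with $K(\cdot,\{0\})=0$. For each $\epsilon>0$, the function
\[
x\mapsto K(x,\{\|z\|\ge\epsilon\})+\sup_{\|y\|\le1}\int_{\{\|z\|\le1\}}\la z,y\ra^2K(x,\mathrm{d}z)
\]
is bounded on bounded sets.
\end{enumerate}
We fix a bounded Borel map $h\colon\B\to\B$ with $h(z)=z$ near the origin, and set
\[
\beta(x,y)\triangleq\la x,A^*y\ra+\la b(x),y\ra,\qquad y\in D(A^*).
\]
Let $\mathcal C$ be the class of functions $f=g(\la\cdot,y_1\ra,\dots,\la\cdot,y_d\ra)$ with $d\in\N$, $g\in C^2_c(\R^d)$ and $y_i\in D(A^*)$. With derivatives acting on $g$, define
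\begin{align*}
\mathcal Kf(x)\triangleq{}&\sum_i\beta(x,y_i)\partial_if(x)+\frac12\sum_{i,j}\la a(x)y_i,y_j\ra\partial^2_{ij}f(x)\\
&+\int\Big(f(x+z)-f(x)-\sum_i\la h(z),y_i\ra\partial_if(x)\Big)K(x,\mathrm{d}z)
\end{align*}
and $M^f\triangleq f(X)-f(X_0)-\int_0^\cdot\mathcal Kf(X_s)\dd s$. Each $M^f_{\cdot\wedge\tau_n}$ is bounded.

\begin{definition}
For a probability measure $\eta$ on $\B$, let $\cM(\eta)$ be the set of probability measures on $(\Omega,\cF)$ under which $X_0$ has law $\eta$ and $M^f_{\cdot\wedge\tau_n}$ is a martingale for all $f\in\mathcal C$ and $n\in\N$. Its elements are the \emph{solutions} of the GMP $(A,b,a,K)$ with initial law $\eta$. The GMP is \emph{solvable} if $\cM(\varepsilon_x)\ne\emptyset$ for every Dirac measure $\varepsilon_x$. It is \emph{well-posed} if each $\cM(\varepsilon_x)$ is a singleton.
\end{definition}

For a well-posed GMP every $\cM(\eta)$ is a singleton, see Lemma \ref{lem:sel}.

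A \emph{countable core} is a countable $\mathbb Q$-linear set $D_0\subseteq D(A^*)$ such that for each $y\in D(A^*)$ there are $y_k\in D_0$ with $y_k\to y$ and $A^*y_k\to A^*y$ in the weak-$*$ sense. Countable cores exist, because bounded subsets of the graph of $A^*$ are weak-$*$ metrizable and separable. Since $A$ is closed, $D(A^*)$ is separating, and hence so is $D_0$.

Throughout, $(A',b',a',K')$ is a second set of coefficients, and primes mark the objects that belong to it. We fix countable cores $D_0$ and $D_0'$.

\begin{definition}
The operators $A$ and $A'$ are \emph{compatible} if $D(A^*)\cap D(A'^*)$ is separating, or if at least one of them generates a $C_0$-semigroup.
\end{definition}

Given probability measures $P$ and $Q$ on $(\Omega,\cF)$, let $\Lambda=(\Lambda_t)_{t\in[0,\infty]}$ be the quotient of the density processes of $Q$ and of $P$ with respect to $(P+Q)/2$. For every stopping time $\rho$, the variable $\Lambda_\rho$ is the density of the $P$-absolutely continuous part of $Q$ on $\cF_{\rho+}$. The $\sigma$-fields $\cF_{\tau_n+}$ generate $\cF$. Hence, $P$-a.s., $\Lambda_{\tau_n}\to\Lambda_\infty$ and $\Lambda$ is constant on $[\zeta,\infty]$. Interchanging $P$ and $Q$ defines $\Lambda'$.

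\section{Main Results}\label{sec:main}
We first construct the candidate for $\Lambda$. Then we state the Lebesgue decomposition, the CMG theorem and the application. The section ends with examples.

\subsection{The Candidate Density}\label{sec:cand}
Let $\bH_x\subseteq\B$ be the reproducing kernel Hilbert space of $a(x)$, with scalar product $(\cdot,\cdot)_x$ and norm $|\cdot|_x$. It is the completion of $a(x)\B^*$, and for $w\in\bH_x$ we have $(w,a(x)y)_x=\la w,y\ra$ and $\|w\|\le\|a(x)\|^{1/2}|w|_x$. Put $|w|_x\triangleq\infty$ for $w\notin\bH_x$. If $D\subseteq\B^*$ is $\mathbb Q$-linear and separating, then $a(x)D$ is dense in $\bH_x$. By the Riesz theorem, every $\mathbb Q$-linear $r\colon D\to\R$ therefore satisfies
\begin{equation}\label{eq:riesz}
\sup_{y\in D}\big(2r(y)-\la a(x)y,y\ra\big)=
\begin{cases}|w|_x^2,&\text{if $r=\la w,\cdot\ra$ for some $w\in\B$},\\ \infty,&\text{otherwise}.\end{cases}
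\end{equation}
In particular, $(x,w)\mapsto|w|_x$ is Borel. For $\B$-valued processes $u,w$ we write
\[
C_t(w)\triangleq\int_0^{t\wedge\zeta}|w_s|_{X_s}^2\dd s,\qquad C_t(u,w)\triangleq\int_0^{t\wedge\zeta}(u_s,w_s)_{X_s}\dd s.
\]

Fix $P\in\cM(\eta)$. Let $\mu$ be the jump measure of $X$ on $(0,\zeta)$. By Lemma \ref{lem:sm}, its compensator is $\nu(\mathrm{d}s,\mathrm{d}z)\triangleq\1_{\{s<\zeta\}}K(X_{s-},\mathrm{d}z)\dd s$. Set
\[
J(y)\triangleq\la h,y\ra\star(\mu-\nu)+\la z-h(z),y\ra\star\mu,\qquad y\in\B^*.
\]
The same lemma shows that, for $y\in D(A^*)$,
\begin{equation}\label{eq:dec}
\la X-X_0,y\ra=B(y)+W(y)+J(y)\quad\text{on }[0,\zeta),
\end{equation}
where $B(y)=\int_0^\cdot\beta(X_s,y)\dd s$ and $W(y)$ is a continuous local martingale. It also provides the stochastic integral $I$ with respect to $W$. This linear map sends predictable $\B$-valued processes $w$ with $C_{\tau_n}(w)<\infty$ for all $n$ to continuous local martingales on $[0,\zeta)$, and
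\begin{equation}\label{eq:I}
[I(u),I(w)]=C(u,w),\qquad I(a(X_-)y)=W(y).
\end{equation}
For \emph{every} $y\in\B^*$ we now define $W(y)$ by \eqref{eq:I}, and then $B(y)$ by \eqref{eq:dec}. The process $B(y)$ is continuous, but it need not have finite variation if $y\notin D(A^*)$.

For $\sigma$-finite measures $m,m'$, let $\mathrm{d}m'/\mathrm{d}m\in[0,\infty]$ be the quotient of their densities with respect to $m+m'$. It is finite $m$-a.e.\ and positive $m'$-a.e. Fix a second initial law $\eta'$, and choose Borel versions of
\[
p\triangleq\frac{\mathrm{d}\eta'}{\mathrm{d}\eta},\qquad Y(x,z)\triangleq\frac{\mathrm{d}K'(x,\cdot)}{\mathrm{d}K(x,\cdot)}(z).
\]
Then $K'=YK+K^\perp$ with $K^\perp\triangleq\1_{\{Y=\infty\}}K'$. In integrals against $\mu$ and $\nu$, the symbol $Y$ stands for $Y(X_{s-},z)$. Put
\[
\kappa(x)\triangleq K^\perp(x,\B),\qquad \delta(x)\triangleq\kappa(x)+\int\big(1-\sqrt{Y(x,z)}\big)^2K(x,\mathrm{d}z).
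\]
Thus $\delta(x)$ is the squared Hellinger distance of $K(x,\cdot)$ and $K'(x,\cdot)$. If $\delta(x)<\infty$, the integral $\chi(x,y)\triangleq\int\la h(z),y\ra(K'-K)(x,\mathrm{d}z)$ exists, because the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Big(\int|\la h(z),y\ra|\,|K'-K|(x,\mathrm{d}z)\Big)^2\le2\delta(x)\int\la h(z),y\ra^2(K+K')(x,\mathrm{d}z).
\end{equation}

\begin{definition}\label{def:H}
Let $t<\zeta$. Suppose that $\int_0^t\delta(X_s)\dd s<\infty$, that $a(X_s)=a'(X_s)$ for a.e.\ $s\le t$, and that there is an integrable $v\colon[0,t]\to\B$ with
\begin{equation}\label{eq:v}
\int_0^r(\beta'-\chi)(X_s,y)\dd s-B_r(y)=\int_0^r\la v_s,y\ra\dd s,\qquad r\le t,\ y\in D_0'.
\end{equation}
Then $v$ is unique almost everywhere, and we set
\[
H_t\triangleq\int_0^t\big(\delta(X_s)+|v_s|^2_{X_s}\big)\dd s.
\]
In all other cases $H_t\triangleq\infty$. For $t\in[\zeta,\infty]$ we set $H_t\triangleq H_{\zeta-}$, and $H_{\infty+}\triangleq H_\infty$.
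\end{definition}

\begin{remark}\label{rem:h}
Suppose that $D_0'\subseteq D(A^*)$, which is the case if $A=A'$. Then \eqref{eq:riesz} shows that $H_t=\int_0^{t\wedge\zeta}\fh(X_s)\dd s$, where
\[
\fh(x)\triangleq\delta(x)+\sup_{y\in D_0'}\big(2(\beta'-\beta-\chi)(x,y)-\la a(x)y,y\ra\big)
\]
if $a(x)=a'(x)$ and $\delta(x)<\infty$, and $\fh(x)\triangleq\infty$ otherwise.
\end{remark}

For $m\in\N$ and $t\in[0,\infty]$ let
\[
\rho_m\triangleq\inf\{s<\zeta\colon H_s\ge m\},\qquad G^m_t\triangleq\{t<\rho_m\}\cup\{\rho_m=\infty\},
\]
where $\inf\emptyset\triangleq\infty$. Then $\bigcup_mG^m_t=\{H_{t+}<\infty\}$. Define
\[
N^m\triangleq I(v\1_{[0,\rho_m]})+(Y-1)\1_{[0,\rho_m]}\star(\mu-\nu),
\]
kept constant at its limit from time $\zeta$ on. The candidate density is
\begin{equation}\label{eq:Z}
Z_t\triangleq\begin{cases}p(X_0)\,\cE(N^m)_t\exp\big(-\int_0^{t\wedge\zeta}\kappa(X_s)\dd s\big)&\text{on }G^m_t,\\ 0&\text{on }\{H_{t+}=\infty\}.\end{cases}
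\end{equation}
Lemma \ref{lem:Z} shows that this makes sense and that $P$-a.s., for all $t\in[0,\infty]$,
\begin{equation}\label{eq:pos}
Z_t>0\quad\Longleftrightarrow\quad p(X_0)>0,\quad H_{t+}<\infty\quad\text{and}\quad\1_{\{Y=0\}}\star\mu_t=0.
\end{equation}
Under $Q\in\cM'(\eta')$ we define $v'$, $H'$ and $Z'$ by interchanging the two problems, with $p'=1/p$ and $Y'=1/Y$.

\subsection{The Lebesgue Decomposition}\label{sec:leb}
The following is our main result. Relations between processes are meant to hold $P$-a.s., simultaneously for all $t\in[0,\infty]$.

\begin{theorem}\label{thm:main}
Let $A$ and $A'$ be compatible, let $\eta,\eta'$ be initial laws and let $P\in\cM(\eta)$.
\begin{enumerate}
\item[\textup{(i)}] Every $Q\in\cM'(\eta')$ satisfies $\{\Lambda>0\}\subseteq\{Z>0\}$.
\item[\textup{(ii)}] If the second GMP is solvable, then some $Q\in\cM'(\eta')$ satisfies $\{\Lambda>0\}=\{Z>0\}$. If moreover $\cM'(\eta')=\{Q\}$, then $\Lambda\ge Z$.
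\item[\textup{(iii)}] If both GMPs are solvable, $\cM(\eta)=\{P\}$ and $\cM'(\eta')=\{Q\}$, then $\Lambda=Z$. For every stopping time $\rho$, the Lebesgue decomposition of $Q$ on $\cF_{\rho+}$ is
\begin{equation}\label{eq:leb}
Q(G)=E^P[Z_\rho\1_G]+Q(G\cap\{Z'_\rho=0\}),\qquad G\in\cF_{\rho+}.
\end{equation}
\item[\textup{(iv)}] If the second GMP is solvable, $\cM'(\eta')=\{Q\}$, and the $[0,\infty]$-valued process $H$ is $P$-a.s.\ continuous, then $\Lambda=Z$.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:pf1} and \ref{sec:pf2}. Part (iii) applies in particular to any two well-posed GMPs with compatible linear parts. Part (ii) and \eqref{eq:pos} give the following criteria, in which both solutions may explode.

\begin{corollary}\label{cor:ac}
Let $A$ and $A'$ be compatible, let the second GMP be solvable with $\cM'(\eta')=\{Q\}$, and let $P\in\cM(\eta)$.
\begin{enumerate}
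\item[\textup{(i)}] For a stopping time $\rho$, we have $P\ll Q$ on $\cF_{\rho+}$ if and only if $P(Z_\rho>0)=1$. We have $P\perp Q$ on $\cF_{\rho+}$ if and only if $P(Z_\rho>0)=0$.
\item[\textup{(ii)}] $P$ is locally absolutely continuous with respect to $Q$ if and only if $\eta\ll\eta'$ and, $P$-a.s., $H_t<\infty$ for all $t<\infty$ and $K(X_s,\cdot)\ll K'(X_s,\cdot)$ for a.e.\ $s<\zeta$.
\end{enumerate}
\end{corollary}

For (ii), note that $\1_{\{Y=0\}}\star\mu_\infty$ and $\1_{\{Y=0\}}\star\nu_\infty$ have the same expectation.

\subsection{Cameron-Martin-Girsanov Pairs without Uniqueness}\label{sec:CMG}
In this subsection $D(A^*)=D(A'^*)$ and $\eta=\eta'$, and we choose $D_0=D_0'$. Let $\fh$ be as in Remark \ref{rem:h}. Neither problem is assumed to be solvable or to have unique solutions.

\begin{theorem}\label{thm:bij}
Suppose that $K(x,\cdot)\sim K'(x,\cdot)$ for all $x$, and that $\fh$ is bounded on bounded sets. For every initial law $\eta$ there is a bijection $\Phi\colon\cM(\eta)\to\cM'(\eta)$ such that the following hold for $P\in\cM(\eta)$ and $Q=\Phi(P)$.
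\begin{enumerate}
\item[\textup{(i)}] $Z$ is a local $P$-martingale, $\Lambda=Z$, and for every stopping time $\rho$
\begin{equation}\label{eq:CMG}
Q(G\cap\{\rho<\zeta\})=E^P[Z_\rho\1_{G\cap\{\rho<\zeta\}}],\qquad G\in\cF_{\rho+}.
\end{equation}
\item[\textup{(ii)}] $P$ and $Q$ are locally equivalent if and only if $\int_0^{t\wedge\zeta}\fh(X_s)\dd s<\infty$ for all $t<\infty$, almost surely under both measures. They are equivalent on $\cF$ if and only if the same holds for $t=\infty$. They are singular on $\cF$ if and only if $P$-a.s.\ $\int_0^\zeta\fh(X_s)\dd s=\infty$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:pfbij}. In the situation of \cite[Theorem 3.5]{C} one has $A'=A$, $a'=a$, $K'=YK$ with $Y>0$, and $b'=b+ac+\int h(Y-1)\dd K$ for a map $c\colon\B\to\B^*$. There
\[
\fh=\la ac,c\ra+\int\big(1-\sqrt Y\big)^2\dd K,
\]
which is assumed to be bounded on bounded sets. So Theorem \ref{thm:bij} contains that result, and part (ii) answers the question on local equivalence raised in \cite[Section 3.2]{C}. It also shows that uniqueness transfers for each initial law separately, whereas \cite[Proposition 3.7]{C} requires well-posedness.

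\subsection{Application: Ornstein-Uhlenbeck Processes}\label{sec:OU}
Let $L$ be a $\B$-valued L\'evy process with triplet $(b,a,K)$ relative to $h(z)=z\1_{\{\|z\|\le1\}}$. Such a triplet meets the conditions of Section \ref{sec:GMP}, see \cite[Proposition 5.4.5]{L}. Let $A,A'$ generate $C_0$-semigroups $S,S'$ and let $x\in\B$. We assume that
\begin{equation}\label{eq:OU}
X_t=x+A\int_0^tX_s\dd s+L_t,
\end{equation}
and the same equation with $A'$, have c\`adl\`ag solutions. Denote their laws by $P$ and $Q$.

Let $(f_j)$ be an orthonormal basis of the reproducing kernel Hilbert space $\bH$ of $a$. For $T>0$ and a continuous $\B$-valued function $\phi$, set $\|\phi\|_T\triangleq\|v\|_{L^2([0,T],\bH)}$ if there is a (necessarily unique) $v\in L^2([0,T],\bH)$ with
\[
\phi(t)=(S'*v)(t)\triangleq\int_0^tS'(t-s)v(s)\dd s,\qquad t\le T.
\]
Otherwise set $\|\phi\|_T\triangleq\infty$. Define
\[
\gamma_T(z)\triangleq\|S'(\cdot)z-S(\cdot)z\|_T,\qquad z\in\B.
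\]
When Duhamel's formula applies, $\gamma_T(z)^2=\int_0^T|(A'-A)S(s)z|_\bH^2\dd s$.

\begin{theorem}\label{thm:OU}
$P$ is locally absolutely continuous with respect to $Q$ if and only if the following hold for every $T>0$:
\begin{enumerate}
\item[\textup{(a)}] $\sum_j\gamma_T(f_j)^2<\infty$.
\item[\textup{(b)}] $K(\gamma_T=\infty)=0$ and $\int1\wedge\gamma_T^2\dd K<\infty$.
\item[\textup{(c)}] $\|\phi_T\|_T<\infty$, where $\phi_T(t)\triangleq(S'-S)(t)x+\int_0^t(S'-S)(s)b_T\dd s$ and $b_T\triangleq b-\int_{\{\gamma_T>1\}}h\dd K$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:pfOU}. Condition (a) is of the Hilbert-Schmidt type known from the Gaussian case \cite{BvN,P}. If $\B$ is a Hilbert space and $\gamma_T\le c_T\|\cdot\|$ for a constant $c_T$, then (a)--(c) hold for every $L$ and $x$. This bound is satisfied under the assumptions of \cite[Theorem C]{K}, so the absolute continuity proved there for compound Poisson jumps holds for arbitrary jumps.

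\subsection{Examples}\label{sec:ex}
The first example shows why $H$ cannot always be read off from common test functionals. The other three show that the hypotheses of Theorem \ref{thm:main}(iii) are needed. In all of them $K=K'=0$ and $\eta=\eta'=\varepsilon_0$.

\begin{example}[No common test functional]
Let $\B=\ell^2$ with basis $(e_k)$, let $a=a'$ be the identity, $b=b'=0$ and $Ae_k=-k^2e_k$. Choose unit vectors $u_k\notin D((-A)^{1/2})$ with disjoint supports, and define a Hilbert-Schmidt operator $\Gamma$ by $\Gamma^*e_k=2^{-k}u_k$. Then $A'\triangleq A+\Gamma(-A)^{1/2}$, with domain $D(A)$, generates an analytic semigroup. If $y\in D(A^*)\cap D(A'^*)$, then $\Gamma^*y\in D((-A)^{1/2})$, which forces $y=0$.

As $(-A)^{-1/3}$ is Hilbert-Schmidt, both semigroups have Hilbert-Schmidt norm $O(t^{-1/3})$ near zero. So both GMPs are well-posed, see \cite[Chapter 5]{DZ}. Let $\pi_k$ be the projection on the first $k$ coordinates. For $y\in D(A'^*)$,
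\[
\int_0^t\la\pi_kX_s,A'^*y\ra\dd s-B_t(\pi_ky)=\int_0^t\Big\la\sum_{i\le k}iX^i_s\,\Gamma e_i,y\Big\ra\dd s.
\]
Under $P$ the coordinates $X^i_s$ are independent and centered, with variances at most $1/(2i^2)$. Letting $k\to\infty$ yields \eqref{eq:v} and $E^P[H_t]\le t\|\Gamma\|^2_{\mathrm{HS}}/2$. By Corollary \ref{cor:ac} and the Feldman-H\'ajek dichotomy, $P$ and $Q$ are locally equivalent.
\end{example}

\begin{example}[Uniqueness]
Let $\B=\R$, $A=A'=0$, $a=a'=0$, $b(x)=2\sqrt{|x|}$ and $b'=0$. Let $P$ be the law of $t\mapsto((t-\theta)^+)^2$, where $\theta$ is standard exponential. Both problems are solvable and the second is well-posed. Here $Z_t=\1_{\{t<\theta\}}$, but $\Lambda_t=e^t\1_{\{t<\theta\}}$. In the other direction, $Z'_t=1$ and $\Lambda'_t=e^{-t}$.
\end{example}

\begin{example}[Solvability]
Again let $\B=\R$, $A=A'=0$ and $a=a'=0$. Let $b=b'=1$ on $[0,1)$ and $b=b'=-1$ on $(-1,0)$. For $|x|\ge1$ let $b(x)=1$ and $b'(x)=-1$. A solution of either problem must start as $t\mapsto t$ or as $t\mapsto-t$. The second path cannot be continued beyond time $1$ under $b$, and the first cannot be continued under $b'$. Hence $P$ and $Q$ are unique and $\Lambda=0$, although $Z=1$ on $[0,1)$.
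\end{example}

\begin{example}[Compatibility]
Let $\B=C[-1,0]\times\R\times\ell^2$, with points $(\phi,w,\xi)$. Let $\partial$ be differentiation on the domain $C^1[-1,0]$, and fix $e\in C[-1,0]\setminus\{0\}$ with $e(0)=0$. Put
\[
A(\phi,w,\xi)\triangleq(\partial\phi,0,0),\qquad A'(\phi,w,\xi)\triangleq(\partial\phi-\partial\phi(0)e,0,0).
\]
Both operators are closed and densely defined. Let $a$ and $a'$ be the rank-one covariances of the vectors $(0,1,0)$ and $(e,1,0)$. Let $b=b'=(0,0,g)$, where, with $F\triangleq\phi(0)-w$,
\[
g_k\triangleq\1\{2^{-k}<|F|\le2^{-k+1}\}\,\1\{\xi_j=0\text{ for all }j>k\},\qquad k\ge1.
\]
In both problems $w$ is a Brownian motion and $\dot\xi=g$. The equations for $\phi$ can be written as
\[
\phi_t=\phi_0+\partial\int_0^t\phi_s\dd s\qquad\text{and}\qquad\phi_t=\phi_0+\partial\int_0^t\phi_s\dd s-(F_t-F_0)e.
\]
The first says that $\phi_t=U(t+\cdot)$ for a continuous function $U$. Choosing $U$ so that $F$ stays constant solves both problems, from every starting point.

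For a solution started at the origin, $F$ vanishes identically. Indeed, otherwise $\xi$ cannot remain zero, so $g_k=1$ at some time $s$, for some $k$. The coordinates of $\xi$ are nondecreasing, so $\xi_j=0$ on $[0,s]$ for all $j>k$. But $|F|$ spends positive time in $(2^{-k-1},2^{-k}]$ before $s$. This gives $\xi_{k+1}(s)>0$, a contradiction. Hence both problems have the same unique solution and $\Lambda=1$. However, $Z=0$ because $a\ne a'$.
\end{example}

The last example uses uniqueness for one initial law. We do not decide whether compatibility is still needed when both problems are well-posed.

\section{Proofs}\label{sec:pf}
\subsection{Some Preparations}
\subsubsection{Tools}
We use Girsanov's theorem in the following form \cite[III.3.5, III.3.11, III.3.13, III.3.17]{JS}. Let $R\ll P$ have density process $\varrho$. Then $\inf_t\varrho_t>0$ holds $R$-a.s. Every $P$-semimartingale is an $R$-semimartingale, with the same quadratic variation and stochastic integrals. If $N$ is a continuous local $P$-martingale, then $N-\int\varrho_-^{-1}\dd[N,\varrho]$ is a local $R$-martingale. The $R$-compensator of $\mu$ is $U\nu$, where $\varrho_-U$ is the conditional expectation of $\varrho$ under $P(\mathrm{d}\omega)\mu(\omega,\mathrm{d}s,\mathrm{d}z)$, given the predictable $\sigma$-field on $\Omega\times[0,\infty)\times\B$.

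Next, let $F$ be predictable with $(F^2\wedge|F|)\star\nu_{\tau_n}<\infty$. By dominated convergence,
\begin{equation}\label{eq:trunc}
F\star(\mu-\nu)=\lim_{\epsilon\searrow0}\big(F\1_{\{\|z\|>\epsilon\}}\star\mu-F\1_{\{\|z\|>\epsilon\}}\star\nu\big)
\end{equation}
in probability, uniformly on $[0,\tau_n]$. The terms on the right are defined pathwise.

Finally, we need two facts on standard Borel spaces \cite[15.2 and 18.1]{Ke}. A Borel injection has a Borel image and a Borel inverse (Lusin-Souslin). A Borel subset of a product with non-empty sections has a universally measurable selection (Jankov-von Neumann).

\subsubsection{GMPs and Semimartingales}
For each $d$ fix a countable subset of $C^2_c(\R^d)$ which is dense in the $C^2$-norm. Let $\mathcal C_0\subseteq\mathcal C$ be the countable class built from these functions and from elements of $D_0$. The next lemma extends results of \cite[Section 4]{C} to non-reflexive spaces.

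\begin{lemma}\label{lem:sm}
Suppose that $M^f_{\cdot\wedge\tau_n}$ is a $P$-martingale for all $f\in\mathcal C_0$ and $n\in\N$. Then $P$ solves the GMP and $\nu$ is the compensator of $\mu$. For $y\in D(A^*)$, the decomposition \eqref{eq:dec} holds with $B(y)=\int_0^\cdot\beta(X_s,y)\dd s$ and a continuous local martingale $W(y)$. There is a linear map $I$ which satisfies \eqref{eq:I} for these $y$.
\end{lemma}

\begin{proof}
We stop all processes at $\tau_n$. Write $D_0=\{y_1,y_2,\dots\}$ and $\pi_d\triangleq(\la\cdot,y_i\ra)_{i\le d}$.

\emph{Step 1.} On bounded sets, $|\mathcal Kf|$ is at most a constant times the $C^2$-norm of $g$. So the martingale property extends to $f=g\circ\pi_d$ for all $g\in C^2_c(\R^d)$. By a cut-off and dominated convergence it extends to all complex exponentials $g$ of modulus one. By \cite[Theorem II.2.42]{JS}, this is equivalent to $\pi_dX$ being a semimartingale with the characteristics prescribed by $\mathcal K$. In particular, $E[F\star\mu_{\tau_n}]=E[F\star\nu_{\tau_n}]<\infty$ for
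\[
F(\omega,s,z)=\1_O(\omega,s)\1_\Gamma(\pi_dz)\1_{\{|\la z,y_i\ra|>\epsilon\}},
\]
where $O$ is predictable, $\Gamma$ is Borel and $i\le d$. The maps $\pi_d$ generate the Borel $\sigma$-field of $\B$, and the sets $\{|\la z,y_i\ra|>\epsilon\}$ cover $\B\setminus\{0\}$. A monotone class argument shows that $\nu$ compensates $\mu$. The canonical decomposition \cite[Theorem II.2.34]{JS} now gives \eqref{eq:dec} on the span of $D_0$, with $[W(y)]=\int_0^\cdot\la a(X_s)y,y\ra\dd s$.

\emph{Step 2.} The Gram-Schmidt procedure gives $e_j(x)\in\operatorname{span}(y_1,\dots,y_j)$, with Borel coefficients, such that the non-zero vectors $a(x)e_j(x)$ form an orthonormal basis of $\bH_x$. Following \cite{MR98}, put
\[
I(w)\triangleq\sum_j\int_0^\cdot\la w_s,e_j(X_{s-})\ra\dd W_s(e_j(X_{s-})).
\]
The $j$-th term is a vector integral with respect to $(W(y_1),\dots,W(y_j))$, and the terms are mutually orthogonal. Parseval's identity gives convergence of the series and \eqref{eq:I} on the span of $D_0$.

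\emph{Step 3.} Consider the bounded positive form
\[
q(y,\tilde y)\triangleq E\Big[\int_0^{\tau_n}\la a(X_s)\tilde y,y\ra\dd s+\la h,y\ra\la h,\tilde y\ra\star\nu_{\tau_n}\Big]
\]
on $\B^*$. Let $y^k\to y$ in the weak-$*$ sense, so that $(y^k)$ is bounded. Then $q(y^k,\tilde y)\to q(y,\tilde y)$ for all $\tilde y$. For the first term this is dominated convergence. For the second, note that an $L^2$-bounded sequence which converges pointwise converges weakly. By Mazur's lemma there are convex combinations $\bar y^k$ of $y^k,y^{k+1},\dots$ with $q(\bar y^k-y,\bar y^k-y)\to0$. Since $X$ has finitely many large jumps on $[0,\tau_n]$, it follows that
\begin{equation}\label{eq:mazur}
I(a(X_-)\bar y^k)\to I(a(X_-)y)\quad\text{and}\quad J(\bar y^k)\to J(y)
\end{equation}
uniformly in probability. If $y\in D(A^*)$, we take $y^k\in D_0$ such that also $A^*y^k\to A^*y$ in the weak-$*$ sense. Passing to the limit gives \eqref{eq:dec} with $W(y)=I(a(X_-)y)$. By It\^o's formula, $M^f_{\cdot\wedge\tau_n}$ is then a bounded local martingale for all $f\in\mathcal C$.
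\end{proof}

\subsubsection{The Path Space and Measurable Selection}
Let $\mathbb D\subseteq\Omega$ be the Skorokhod space of paths with $\zeta=\infty$.

\begin{lemma}\label{lem:sel}
The map $(X_{\cdot\wedge\tau_n})_{n\in\N}$ is an isomorphism of $(\Omega,\cF)$ onto the Borel set of all $(\omega_n)\in\mathbb D^\N$ such that each $\omega_n$ is $\omega_{n+1}$ stopped at $\tau_n$. If the GMP is solvable, there is a universally measurable map $x\mapsto P_x\in\cM(\varepsilon_x)$. If it is well-posed, then $\cM(\eta)=\{\int P_x\,\eta(\mathrm{d}x)\}$.
\end{lemma}

\begin{proof}
The map is injective and generates $\cF$, because $\tau_n\nearrow\zeta$. Given a sequence $(\omega_n)$ as in the statement, the times $t_n\triangleq\tau_n(\omega_n)$ increase to a limit $t_\infty$. If $t_\infty<\infty$, then $\sup_{s\le t_n}\|\omega_n(s)\|\ge n$ for large $n$. As each $\omega_n$ is bounded, this also forces $t_n<t_\infty$ for all $n$. So the paths $\omega_n$ fit together to an element of $\Omega$ with lifetime $t_\infty$.

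In particular, $(\Omega,\cF)$ is a standard Borel space. By Lemma \ref{lem:sm}, solutions are characterized by countably many equations $E^P[\1_G(M^f_{s\wedge\tau_n}-M^f_{r\wedge\tau_n})]=0$. Here $f\in\mathcal C_0$, the times $r<s$ are rational, and $G$ runs through a countable algebra generating $\cF_r$. Thus $\{(x,P)\colon P\in\cM(\varepsilon_x)\}$ is Borel, and the selection theorem applies. The same equations show that almost all conditional laws of a solution given $X_0$ are solutions, and that mixtures of solutions are solutions. This proves the last claim.
\end{proof}

\subsubsection{Properties of the Candidate Density}
\begin{lemma}\label{lem:Z}
The process $H$ is nondecreasing, left-continuous and adapted, and $v$ can be chosen predictable. Each $\cE(N^m)$ is a non-negative uniformly integrable martingale, and \eqref{eq:pos} holds. On $\{t<\zeta,H_{t+}<\infty\}$ we have, with a limit in probability,
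\begin{equation}\label{eq:prod}
Z_t=p(X_0)\,e^{I(v)_t-\frac12C_t(v)}\lim_{\epsilon\searrow0}e^{-\1_{\{\|z\|>\epsilon\}}\star(\nu'-\nu)_t}\prod_{s\le t,\ \|\Delta X_s\|>\epsilon}Y(X_{s-},\Delta X_s).
\end{equation}
\end{lemma}

\begin{proof}
Denote the left side of \eqref{eq:v} by $V_r(y)$. By \eqref{eq:CS}, it is defined and continuous as long as $r<\zeta$ and $\int_0^r\delta(X_s)\dd s<\infty$. At such times $s$, let $v_s$ be the element of $\B$ with
\[
\la v_s,y\ra=\limsup_{k\to\infty}k\big(V_s(y)-V_{(s-1/k)^+}(y)\big),\qquad y\in D_0',
\]
if there is one. In all other cases let $v_s\triangleq0$. This process is predictable by the Lusin-Souslin theorem, and it satisfies \eqref{eq:v} whenever some function does. Hence $H$ is adapted. It is clearly nondecreasing. If $t<\zeta$ and $H_{t-}<\infty$, then $v$ is integrable on $[0,t]$ and \eqref{eq:v} extends to $r=t$ by continuity. So $H_t=H_{t-}$. In particular, $H_{\rho_m}\le m$.

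The integrability statement is of a type due to L\'epingle and M\'emin \cite{LM}, and we include a short proof. We have $(Y-1)^2\le9(1-\sqrt Y)^2$ for $Y\le4$, and $Y-1\le3(1-\sqrt Y)^2$ for $Y>4$. Split $N^m=\bar N+\hat N$, where $\hat N$ is the jump integral over $\{Y>4\}$. The predictable quadratic variation of $\bar N$ is at most $9m$, so $\bar N$ and $\cE(\bar N)\ge0$ are $L^2$-bounded martingales. The process $\hat N$ has integrable variation. Let $\Pi_t$ be the product of the values $Y(X_{s-},\Delta X_s)>4$ over the jumps up to $t\wedge\rho_m$. It is nondecreasing, and
\[
\cE(N^m)\le\cE(\bar N)\Pi\le e^{3m}\cE(N^m).
\]
By Fatou's lemma, $\cE(\bar N)_\infty\Pi_\infty$ is integrable. The martingale which it closes dominates $\cE(\bar N)\Pi$, and hence $\cE(N^m)$. So $\cE(N^m)$ is a uniformly integrable martingale.

Since $N^m_\infty$ and $[N^m]_\infty$ are finite, the Dol\'eans-Dade formula shows that $\cE(N^m)_t=0$ exactly when $N^m$ has a jump of size $-1$ up to time $t$. This gives \eqref{eq:pos}. The same formula, \eqref{eq:trunc} and the identity $K'=YK+K^\perp$ give \eqref{eq:prod}.
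\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}\label{sec:pf1}
Fix $Q\in\cM'(\eta')$ and $t\in[0,\infty]$ with $P(\Lambda_t>0)>0$. Let $R$ be the minimum $(1\wedge\Lambda_t)\cdot P$ of $P$ and $Q$ on $\cF_{t+}$, normalized to a probability measure. It has bounded densities with respect to both $P$ and $Q$, and it is equivalent to $P$ on $\{\Lambda_t>0\}$. In this subsection all processes are restricted to $[0,t]$, and $T\triangleq t\wedge\tau_n$ with $n$ arbitrary. Unprimed processes are built under $P$ and primed ones under $Q$. Both kinds are defined $R$-a.s.

\subsubsection{Identification of the Martingale Parts}
The following lemma is the only place where compatibility enters.

\begin{lemma}\label{lem:W}
There is a separating subspace $D\subseteq\B^*$ such that $R$-a.s.\ $[W(y)-W'(y)]_T=0$ for each $y\in D$.
\end{lemma}

\begin{proof}
The quadratic variations of $J(y)$ and $J'(y)$ have no continuous part. Hence, comparing the two decompositions \eqref{eq:dec} proves the identity for $y\in D(A^*)\cap D(A'^*)$. By symmetry, it remains to treat the case where $A$ generates a $C_0$-semigroup. We show that $D=D(A'^*)$ works.

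Let $y\in D(A'^*)$. For large $k$ put $y_k\triangleq(k(k-A)^{-1})^*y$ and $\Psi^k\triangleq\la X,y_k-y\ra$. The sequence $(y_k)$ is bounded, lies in $D(A^*)$, and satisfies $A^*y_k=k(y_k-y)$. The operators $k(k-A)^{-1}$ converge to the identity uniformly on compact sets, and $\{X_s\colon s\le T\}$ is relatively compact. Therefore $\sup_{s\le T}|\Psi^k_s|\to0$ for every path. By \eqref{eq:dec},
\[
\Psi^k=\Psi^k_0+k\int_0^\cdot\Psi^k_s\dd s+\Sigma^k,\qquad\Sigma^k\triangleq\int_0^\cdot\la b(X_s),y_k\ra\dd s+W(y_k)+J(y_k)-\la X-X_0,y\ra.
\]
The first three terms of $\Sigma^k$ are $P$-semimartingales and the last is a $Q$-semimartingale. So we may apply It\^o's formula to $(\Psi^k)^2$ under $R$. The term $2k\int(\Psi^k_s)^2\dd s$ is non-negative and can be dropped, which leaves
\begin{equation}\label{eq:energy}
[W(y_k)-W'(y)]_T\le[\Psi^k]_T\le(\Psi^k_T)^2-2\int_0^T\Psi^k_{s-}\dd\Sigma^k_s.
\end{equation}

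We claim that the right side tends to zero in $R$-probability. The contributions of the drift and of the large jumps in $J(y_k)$ vanish pathwise in the limit. The integral against $W(y_k)+\la h,y_k\ra\star(\mu-\nu)$ is a $P$-martingale with predictable quadratic variation at most $c\sup_{s\le T}|\Psi^k_s|^2$, where $c$ does not depend on $k$. So it tends to zero in $P$-probability. The integral against the fixed semimartingale $\la X,y\ra$ tends to zero in $Q$-probability. This proves the claim.

Pass to a subsequence along which the left side of \eqref{eq:energy} tends to zero $R$-a.s. The maps $\tilde y\mapsto\la a(x)\tilde y,\tilde y\ra$ are weak-$*$ lower semicontinuous, and $y_l\to y$ in the weak-$*$ sense. Fatou's lemma gives
\[
[W(y_k)-W(y)]_T\le\liminf_{l\to\infty}\,[W(y_k)-W(y_l)]_T=[W(y_k)-W'(y)]_T\to0.
\]
The lemma follows from the triangle inequality for $[\,\cdot\,]_T^{1/2}$.
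\end{proof}

\subsubsection{Finiteness of $H$}
\begin{lemma}\label{lem:nec}
$R$-a.s.\ we have $p(X_0)>0$, $\1_{\{Y=0\}}\star\mu_t=0$ and $H_t<\infty$. Moreover, on $[0,T]$, we have $v'=-v$ a.e.\ and $I(v)+I'(v')=C(v)$.
\end{lemma}

\begin{proof}
The first two statements hold $Q$-a.s., and hence $R$-a.s. Let $\varrho$ be the density process of $R$ with respect to $P$. It is a bounded martingale.

\emph{Step 1: jumps.} Let $U\nu$ be the $R$-compensator of $\mu$. Then $\varrho_-(U-1)$ is a conditional expectation of $\Delta\varrho$, and Jensen's inequality gives
\[
E^P\big[\varrho_-^2(U-1)^2\star\nu_t\big]\le E^P\big[[\varrho]_t\big]<\infty.
\]
Since $\inf\varrho>0$ and $|1-\sqrt U|\le|1-U|$, we get $(1-\sqrt U)^2\star\nu_t<\infty$ $R$-a.s. Under $Q$ we obtain $U'$ with the analogous property, and $U\nu=U'\nu'$ by uniqueness of compensators. So $\nu$ and $\nu'$ are at finite Hellinger distance from the same measure. It follows that $R$-a.s.\ $\int_0^{t\wedge\zeta}\delta(X_s)\dd s<\infty$.

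By \eqref{eq:CS} and \eqref{eq:trunc}, $J(y)-J'(y)=\int_0^\cdot\chi(X_s,y)\dd s$ on $[0,T]$. The two decompositions \eqref{eq:dec} now give
\begin{equation}\label{eq:diff}
B'(y)-B(y)-\int_0^\cdot\chi(X_s,y)\dd s=W(y)-W'(y),\qquad y\in\B^*.
\end{equation}

\emph{Step 2: covariances.} As $\B$ is separable, the space $D$ of Lemma \ref{lem:W} has a countable separating subset $D_1$. The covariations of $W$ and of $W'$ agree on $D_1$. Hence, for a.e.\ $s\le T$, the operator $(a-a')(X_s)$ vanishes on $D_1$. By symmetry its range is annihilated by $D_1$, so $a(X_s)=a'(X_s)$.

\emph{Step 3: drifts.} Project $\varrho$ on the stable subspace $\{I(w)\colon E^P[C_\infty(w)]<\infty\}$. This gives a predictable $\bar u$ with $E^P[C_\infty(\bar u)]<\infty$ and $[\varrho,I(w)]=C(\bar u,w)$. Put $u\triangleq\bar u/\varrho_-$. Then $R$-a.s.\ $C_t(u)<\infty$, and
\[
\hat I(w)\triangleq I(w)-C(u,w)
\]
is a continuous local $R$-martingale with quadratic variation $C(w)$. By localization, this makes sense on $[0,T]$ for all predictable $w$ with $R$-a.s.\ $C_T(w)<\infty$. Define $u'$ and $\hat I'$ in the same way from $Q$.

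By Lemma \ref{lem:W} and Step 2, $\hat I(w)=\hat I'(w)$ for $w=a(X_-)y$ with $y\in D_1$. The equality extends to finite combinations of these processes with bounded predictable coefficients. By Gram-Schmidt and truncation of the coefficients, every $w$ as above admits such combinations $w^k$ with $C_T(w-w^k)\to0$ in $R$-probability. Thus $\hat I=\hat I'$, that is,
\begin{equation}\label{eq:II}
I(w)-I'(w)=C(u-u',w)\quad\text{on }[0,T].
\end{equation}
Taking $w=a(X_-)y$ shows that both sides of \eqref{eq:diff} equal $\int_0^\cdot\la u_s-u'_s,y\ra\dd s$, for each $y\in\B^*$. For $y\in D_0'$ this is \eqref{eq:v} with $v=u-u'$. For $y\in D_0$ it gives $v'=u'-u$. Since $n$ was arbitrary,
\[
H_t\le\int_0^{t\wedge\zeta}\delta(X_s)\dd s+2C_t(u)+2C_t(u')<\infty.
\]
The last claim is \eqref{eq:II} with $w=v$.
\end{proof}

We apply the lemma for all rational times and for $t=\infty$. If $t<\infty$ and $\Lambda_t>0$, then $\Lambda_r>0$ for some rational $r>t$, by right-continuity. Hence $H_{t+}\le H_r<\infty$, and part (i) follows from \eqref{eq:pos}. \qed

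\medskip
We record two consequences. First, part (i) and its mirror image show that $Z_t$ and $Z'_t$ are $R$-a.s.\ positive. Multiply their representations \eqref{eq:prod}. The initial factors and the jump factors cancel because $pp'=1$ and $YY'=1$. The continuous factors cancel by Lemma \ref{lem:nec}. Thus
\begin{equation}\label{eq:ZZ}
Z_tZ'_t=1\quad\text{$R$-a.s.\ on }\{t<\zeta\}.
\end{equation}
Second,
\begin{equation}\label{eq:ext}
\Lambda=Z\text{ on }[0,\zeta)\quad\Longrightarrow\quad\Lambda=Z\text{ on }[0,\infty].
\end{equation}
Indeed, both processes are constant on $[\zeta,\infty]$. On $\{H_\infty<\infty\}$ their values there are the limits along $(\tau_n)$. On $\{H_\infty=\infty\}$ both values are zero, by part (i).

\subsection{Proof of Theorem \ref{thm:main}(ii)--(iv)}\label{sec:pf2}
\subsubsection{A Local Change of Measure}
Fix $m$ and let $P^m\triangleq\cE(N^m)_\infty\cdot P$. For $f\in\mathcal C_0'$ put
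\[
\mathcal K^\perp f(x)\triangleq\int\big(f(x+z)-f(x)\big)K^\perp(x,\mathrm{d}z),\qquad\hat M^f\triangleq M'^f+\int_0^\cdot\mathcal K^\perp f(X_s)\dd s.
\]

\begin{lemma}\label{lem:gir}
The process $\hat M^f_{\cdot\wedge\rho_m\wedge\tau_n}$ is a bounded $P^m$-martingale.
\end{lemma}

\begin{proof}
We stop at $\rho_m\wedge\tau_n$. Boundedness follows from $\kappa\le\delta$ and $H_{\rho_m}\le m$. By Girsanov's theorem, the $P^m$-compensator of $\mu$ is $Y\nu$, and $\tilde W(y)\triangleq W(y)-\int_0^\cdot\la v_s,y\ra\dd s$ is a continuous local $P^m$-martingale. Its quadratic variation is $\int_0^\cdot\la a'(X_s)y,y\ra\dd s$, because $a(X_s)=a'(X_s)$ for a.e.\ $s<\rho_m\wedge\zeta$. By \eqref{eq:CS} and \eqref{eq:trunc},
\[
\la h,y\ra\star(\mu-\nu)=\la h,y\ra\star(\mu-Y\nu)+\la h,y\ra(Y-1)\star\nu.
\]
Insert these identities and \eqref{eq:v} in \eqref{eq:dec}. For $y\in D_0'$ we obtain
\begin{align*}
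\la X-X_0,y\ra={}&\int_0^\cdot\Big(\beta'(X_s,y)-\int\la h(z),y\ra K^\perp(X_s,\mathrm{d}z)\Big)\dd s+\tilde W(y)\\
&+\la h,y\ra\star(\mu-Y\nu)+\la z-h(z),y\ra\star\mu.
\end{align*}
The generator with this drift, covariance $a'$ and kernel $YK$ is $\mathcal K'-\mathcal K^\perp$. It\^o's formula completes the proof.
\end{proof}

\subsubsection{Continuation to a Solution}
\begin{lemma}\label{lem:paste}
If the second GMP is solvable, then there is a $Q^m\in\cM'(\eta')$ with
\begin{equation}\label{eq:lower}
Q^m(G)\ge E^P[Z_t\1_{G\cap G^m_t}],\qquad t\in[0,\infty],\ G\in\cF_{t+}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\mapsto Q_x\in\cM'(\varepsilon_x)$ be the selection from Lemma \ref{lem:sel}. On a product space, let $X$ have law $P^m$, let $\mathsf e$ be an independent standard exponential variable, and put
\[
\theta_0\triangleq\inf\Big\{t\colon\int_0^{t\wedge\rho_m\wedge\zeta}\kappa(X_s)\dd s>\mathsf e\Big\},\qquad\theta\triangleq\theta_0\wedge\rho_m.
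\]
If $\theta_0<\infty$, then $\theta_0<\rho_m\wedge\zeta$, and we draw $\xi$ from $K^\perp(X_{\theta_0},\cdot)/\kappa(X_{\theta_0})$. Otherwise $\xi\triangleq0$. If $\theta<\infty$, we draw a path $X^\circ$ from $Q_{X_\theta+\xi}$. Let $\tilde X$ equal $X$ on $[0,\theta)$ and $X^\circ_{\cdot-\theta}$ on $[\theta,\infty)$. Then $\tilde X\in\Omega$. We show that its law $\tilde Q$ belongs to $\cM'(\eta)$.

Take $f\in\mathcal C_0'$, $r<s$ and $G\in\cF_r$. Write $\tilde M\triangleq M'^f(\tilde X)$ and $\tilde\tau\triangleq\tau_n(\tilde X)$, and note that $\tilde\tau\wedge\theta=\tau_n\wedge\theta$. We split $\tilde M_{\cdot\wedge\tilde\tau}$ into its parts up to and after $\theta$. At time $s$, the first part is
\[
\hat M^f_{s\wedge\tau_n\wedge\theta}+\Big(\big(f(X_{\theta_0}+\xi)-f(X_{\theta_0})\big)\1_{\{\theta_0\le s\wedge\tau_n\}}-\int_0^{s\wedge\tau_n\wedge\theta}\mathcal K^\perp f(X_u)\dd u\Big).
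\]
Its increment over $(r,s]$ vanishes on $\{\theta\le r\}$, and on $\{\theta>r\}$ we have $\1_G(\tilde X)=\1_G(X)$. The first summand is a martingale in the filtration enlarged by $\mathsf e$, by Lemma \ref{lem:gir} and optional stopping. Conditionally on $X$, the second summand is a single jump minus its compensator. So the increment of the first part, multiplied by $\1_G(\tilde X)$, has mean zero.

The second part vanishes unless $\theta<\tilde\tau$, an event determined by $(X,\mathsf e,\xi)$. On this event it equals $M'^f(X^\circ)$, evaluated at time $(s-\theta)^+\wedge(n-\theta)\wedge\tau_n(X^\circ)$. Given $(X,\mathsf e,\xi)$, the variable $\1_G(\tilde X)$ depends only on $X^\circ$ up to time $(r-\theta)^+$. As $X^\circ$ is drawn from a solution, the increment of the second part, multiplied by $\1_G(\tilde X)$, also has mean zero. Lemma \ref{lem:sm} yields $\tilde Q\in\cM'(\eta)$. Consequently,
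\[
Q^m\triangleq p(X_0)\cdot\tilde Q+\int_{\{p=\infty\}}Q_x\,\eta'(\mathrm{d}x)\in\cM'(\eta').
\]

On $\{\theta>t\}\cup\{\theta=\infty\}$ we have $\1_G(\tilde X)=\1_G(X)$ for all $G\in\cF_{t+}$. Given $X$, this event has probability $\1_{G^m_t}\exp(-\int_0^{t\wedge\zeta}\kappa(X_s)\dd s)$. By \eqref{eq:Z}, its contribution to $Q^m(G)$ is exactly the right side of \eqref{eq:lower}.
\end{proof}

\subsubsection{Conclusion}
(ii). Let $Q\triangleq\sum_m2^{-m}Q^m$. By \eqref{eq:lower} and right-continuity, $\Lambda_t\ge2^{-m}Z_t\1_{G^m_t}$ for all $m$ and $t$. Together with part (i), this gives $\{\Lambda>0\}=\{Z>0\}$. If $Q$ is the only solution, then $Q^m=Q$ for all $m$, and \eqref{eq:lower} gives $\Lambda\ge Z$.

(iii). By part (ii), $P$-a.s.\ $\Lambda\ge Z$ and $Q$-a.s.\ $\Lambda'\ge Z'$. Fix $t<\infty$. On $\{\Lambda_t>0,t<\zeta\}$ we obtain from \eqref{eq:ZZ} that
\[
\Lambda_t=1/\Lambda'_t\le1/Z'_t=Z_t\le\Lambda_t.
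\]
On $\{\Lambda_t=0\}$ we have $Z_t=0$. Right-continuity and \eqref{eq:ext} give $\Lambda=Z$. By symmetry, $Q$-a.s.\ $\Lambda'=Z'$. The singular part of $Q$ on $\cF_{\rho+}$ is its restriction to $\{\Lambda'_\rho=0\}$, so \eqref{eq:leb} follows.

(iv). Here $Q=Q^m$ for every $m$. Fix $0<t<\infty$ and $\cF_{r+}$-measurable versions $\bar H_r$ of $H_r$ for rational $r$. Put
\[
\Gamma\triangleq\Big\{\sup_{r<t}\bar H_r<m,\ \ \1_{\{Y=\infty\}}\star\mu_t=0,\ \ p(X_0)<\infty\Big\}\in\cF_{t+}.
\]
Up to $P$-null sets, $\Gamma=\{H_t<m\}\subseteq G^m_t$. In the construction of Lemma \ref{lem:paste}, almost surely $\tilde X\notin\Gamma$ on $\{\theta\le t\}$. Indeed, if $\theta=\theta_0$, then $X$ is a.s.\ continuous at $\theta$, so $\tilde X$ has a jump with $Y=\infty$. If $\theta=\rho_m$, then $\sup_{r<\theta}\bar H_r(\tilde X)=H_{\rho_m}=m$ by the continuity of $H$. So \eqref{eq:lower} is an equality for $G\subseteq\Gamma$, and $\Lambda_t=Z_t$ on $\{H_t<m\}$. On $\{H_t=\infty\}$ both sides vanish by part (i). We conclude by right-continuity and \eqref{eq:ext}. \qed

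\subsection{Proof of Theorem \ref{thm:bij}}\label{sec:pfbij}
The assumptions are symmetric in the two problems, with $\fh'=\fh$, and $A,A'$ are compatible. Let $P\in\cM(\eta)$. We have $\kappa=0$, the process $H$ is finite and continuous on $[0,\zeta)$, and $H_{\tau_n}$ is bounded. Hence $\tau_n<\rho_m$ for large $m$. By Lemma \ref{lem:Z}, $Z_{\cdot\wedge\tau_n}$ is a positive uniformly integrable martingale.

The laws of $(X_{\cdot\wedge\tau_k})_{k\le n}$ under $Z_{\tau_n}\cdot P$ are therefore consistent. Kolmogorov's extension theorem and Lemma \ref{lem:sel} give a probability measure $Q=\Phi(P)$ on $\Omega$ which agrees with $Z_{\tau_n}\cdot P$ on $\sigma(X_{\cdot\wedge\tau_n})$ for all $n$. By Lemmas \ref{lem:gir} and \ref{lem:sm}, $Q\in\cM'(\eta)$.

For $G\in\cF_{\rho+}$, the set $G\cap\{\rho<\tau_n\}$ belongs to $\sigma(X_{\cdot\wedge\tau_n})$. Optional stopping and the limit $n\to\infty$ give \eqref{eq:CMG}. So $\Lambda=Z$ on $[0,\zeta)$, and on $[0,\infty]$ by \eqref{eq:ext}. In particular, $Z_{t\wedge\tau_n}\to Z_t$ for all $t$. Let $\sigma_k\triangleq\inf\{t\colon Z_t>k\}$. The martingales $Z_{\cdot\wedge\sigma_k\wedge\tau_n}$ are dominated by the integrable variable $k+Z_{\sigma_k}$. Hence $Z_{\cdot\wedge\sigma_k}$ is a martingale, which proves (i).

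Let $\Phi'$ be the map in the opposite direction. By \eqref{eq:CMG}, $P$ and $Q$ are equivalent on the trace of $\cF_{t+}$ on $\{t<\zeta\}$. So \eqref{eq:ZZ} gives, for $G\in\cF_t$,
\[
\Phi'(Q)(G\cap\{t<\zeta\})=E^P[Z_tZ'_t\1_{G\cap\{t<\zeta\}}]=P(G\cap\{t<\zeta\}).
\]
These sets form a $\pi$-system which generates $\cF$. Thus $\Phi'\circ\Phi$ is the identity, and by symmetry so is $\Phi\circ\Phi'$. Finally, (i) applies in both directions, so $\Lambda=Z$ and $\Lambda'=Z'$. Part (ii) follows from \eqref{eq:pos}. \qed

\subsection{Proof of Theorem \ref{thm:OU}}\label{sec:pfOU}
Equation \eqref{eq:OU} is equivalent, path by path, to $\int_0^\cdot X_s\dd s=S*(x+L)$.

\emph{Step 1: well-posedness.} By It\^o's formula, $P$ and $Q$ solve the GMPs $(A,b,a,K)$ and $(A',b,a,K)$. Adding $S'(\cdot)(\tilde x-x)$ to the second process gives a solution started at any $\tilde x$. Conversely, take a solution of the second GMP started at $\tilde x$. By Lemma \ref{lem:sm}, the processes $\la X-\tilde x,y\ra-\int_0^\cdot\la X_s,A'^*y\ra\dd s$, $y\in D_0'$, have up to $\tau_n$ the same joint characteristics as the processes $\la L,y\ra$. Continue them after $\tau_n$ with the increments of an independent copy of $L$. Deterministic characteristics determine the law \cite[Theorem II.4.15]{JS}, so we obtain the coordinates of a copy of $L$. On $[0,\tau_n]$, the process $X$ is the pathwise solution driven by this copy. This determines the law of $X_{\cdot\wedge\tau_n}$, and the second GMP is well-posed. By Corollary \ref{cor:ac}, it remains to decide when $P$-a.s.\ $H_T<\infty$ for all $T$.

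\emph{Step 2: reformulation.} Under $P$, let $L$ be given by \eqref{eq:OU}. The identity $\la L_t,y\ra=t\la b,y\ra+W_t(y)+J_t(y)$ holds for $y\in D(A^*)$. It extends to all $y\in\B^*$ by \eqref{eq:mazur}, applied to the resolvent approximations of $y$. Therefore \eqref{eq:v} says that
\[
X_t=x+A'\int_0^tX_s\dd s+L_t-\int_0^tv_s\dd s,
\]
or equivalently $(S'-S)*(x+L)=\int_0^\cdot(S'*v)(s)\dd s$.

Fix $T$. The functions $\phi$ on $[0,T]$ with $\|\phi\|_T<\infty$ form a separable Hilbert space $\cR$, continuously embedded in $C([0,T],\B)$. We embed the latter space in $\R^\N$ through the coordinates $\int_0^t\la\phi(s),y\ra\dd s$, for rational $t\le T$ and $y\in D_0'$. Let $\Xi$ be the random sequence with coordinates $\la((S'-S)*(x+L))(t),y\ra$. Then $H_T<\infty$ if and only if $\Xi\in\cR$.

Put $\psi_{s,z}(r)\triangleq(S'-S)((r-s)^+)z$, so that $\|\psi_{s,z}\|_T=\gamma_{T-s}(z)$. An increment $z$ of $L$ at time $s$ contributes $\psi_{s,z}$ to $\Xi$. Let $\ell$ be a finite linear combination of coordinates. The functional $z\mapsto\ell(\psi_{s,z})$ is norm-continuous in $s$. Approximating $L$ by step functions, we find that $E[e^{\mathrm i\ell(\Xi)}]$ has the exponent
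\begin{equation}\label{eq:LK}
\begin{split}
\mathrm i\ell(\psi_{0,x})+\int_0^T\Big(&\mathrm i\ell(\psi_{s,b})-\frac12\sum_j\ell(\psi_{s,f_j})^2\\
&+\int\big(e^{\mathrm i\ell(\psi_{s,z})}-1-\mathrm i\ell(\psi_{s,h(z)})\big)K(\mathrm{d}z)\Big)\dd s.
\end{split}
\end{equation}
We use the L\'evy-Khinchine theorem for separable Hilbert spaces \cite[Theorem VI.4.10]{Pa}. It states that infinitely divisible laws correspond to triplets with a trace class covariance and a L\'evy measure integrating $1\wedge\|\cdot\|^2$.

\emph{Step 3: sufficiency.} Suppose that (a) and (b) hold for $T$. The expression \eqref{eq:LK} does not change if $(b,h)$ is replaced by $(b_T,h\1_{\{\gamma_T\le1\}})$. It then becomes $\mathrm i\ell(\phi_T)$ plus the exponent of an infinitely divisible law on $\cR$. Indeed, the covariance has trace $\int_0^T\sum_j\gamma_{T-s}(f_j)^2\dd s<\infty$. The compensated jumps have a finite second moment in $\cR$. The remaining jumps have finite intensity and lie in $\cR$. Hence $\Xi-\phi_T\in\cR$ a.s. So, given (a) and (b), we have $\Xi\in\cR$ a.s.\ if and only if (c) holds.

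\emph{Step 4: necessity.} Suppose that $\Xi\in\cR$ a.s. Replacing $(x,L)$ by $(x/k,L_{\cdot/k})$ gives a $k$-th convolution root of the law of $\Xi$. By Fubini's theorem, this root is carried by a single coset $w+\cR$, and $kw\in\cR$. So $\Xi$ is infinitely divisible in $\cR$.

By uniqueness of finite-dimensional triplets, its L\'evy measure is the image of $\mathrm{d}s\otimes K$ under $\psi$, away from zero. Its Gaussian covariance is the form $\ell\mapsto\int_0^T\sum_j\ell(\psi_{s,f_j})^2\dd s$. The first fact gives
\[
\int_0^TK(\gamma_{T-s}=\infty)\dd s=0,\qquad\int_0^T\!\!\int1\wedge\gamma_{T-s}^2\dd K\dd s<\infty.
\]
For the second, apply Gram-Schmidt to the coordinates in the dual of $\cR$. This yields an orthonormal basis $(\ell_k)$ and functionals $(\ell^0_k)$ which vanish on $\cR$, and together they span all coordinates. A sequence $\phi$ lies in $\cR$ if all $\ell^0_k(\phi)$ vanish and $\sum_k\ell_k(\phi)^2<\infty$, and this sum is then $\|\phi\|_T^2$. The covariance vanishes on each $\ell^0_k$ and has finite trace. Therefore
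\[
\int_0^T\sum_j\gamma_{T-s}(f_j)^2\dd s<\infty.
\]
Since $\gamma_T$ increases with $T$, conditions (a) and (b) hold for every horizon smaller than $T$. Thus, if $P$-a.s.\ $H_T<\infty$ for all $T$, then (a) and (b) hold for all $T$, and Step 3 gives (c). \qed

\end{document}
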